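\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\bbR{\mathbb R}
\def\U{\mathcal U}
\def\Z{\mathcal Z}
\def\zo{\mathrm{zo}}
\def\har{\mathrm{har}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}

\newenvironment{prf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\blacksquare$\par\medskip}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large Optimal Regret Bounds and Convex Losses\\[2pt] for Multi-category Classification}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Tan and Zhang showed that if a loss for $m$ classes has the generalized entropy of the zero-one loss, then the zero-one regret is at most $m$ times the regret of that loss. We determine the best regret bounds that convex losses can achieve. For every convex calibration function $\psi$, we give an explicit hinge-like loss which attains $\psi$, and prove that its generalized entropy is pointwise the smallest among all nonnegative convex losses attaining $\psi$. One consequence is the sharp form of the bound of Tan and Zhang, which stays informative as $m\to\infty$. Another is that when the entropy is only required not to exceed the zero-one entropy, the optimal constant drops from $m$ to $\frac{m}{m-1}(1+\frac12+\cdots+\frac1{m-1})\sim\log m$. These results rest on a characterization of regret bounds by a strengthened Jensen inequality for the entropy. We also extend the constant $m$ to every cost matrix, and show that it cannot be lowered in the worst case.

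\section{Introduction}

In multi-category classification, a label $Y\in\{1,\ldots,m\}$ is to be predicted from covariates $X$. A standard procedure fits an action function $\alpha(x)$ by minimizing the average of a surrogate loss $L(Y_i,\alpha(X_i))$ over a training sample, and then converts the fitted action into a prediction. The prediction is judged by the zero-one loss or by a matrix of costs. A regret bound connects the two criteria, by controlling the excess classification risk in terms of the excess surrogate risk.

\citet{tan2020} studied such bounds through the generalized entropy $H_L$, the minimum risk of $L$ as a function of the class probabilities $\eta$. Their Proposition~9 states that if $H_L$ equals the zero-one entropy $H^{\zo}(\eta)=1-\max_j\eta_j$, then
\begin{align}
B^{\zo}(\eta,\sigma_L(\gamma))\le m\,B_L(\eta,\gamma). \label{eq:TZ}
\end{align}
Here $B^{\zo}$ and $B_L$ are the two regrets, and $\sigma_L(\gamma)$ is a class $j$ minimizing $L(j,\gamma)$. This covers, up to scaling, the hinge-like losses of \citet{lee2004} and \citet{duchi2018}. The extension to general costs was left open.

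The factor $m$ makes (\ref{eq:TZ}) weak when there are many classes. It can be removed by multiplying $L$ by $m$, but this multiplies the estimation error as well. The relevant question is therefore how large a convex loss must be in order to satisfy a given regret bound. The aim of this article is to answer that question exactly for the zero-one loss, and to find out how much of the answer survives for general costs.

\vspace{.1in}\textbf{Summary of main results.}
We show that a regret bound $\psi(B^C)\le B_L$ for a cost matrix $C$ follows from a strengthened Jensen inequality for $H_L$. For convex losses and nondegenerate costs, which include the zero-one loss and almost every matrix, the inequality is also necessary (Proposition~\ref{pro:char}). It follows that among the convex losses satisfying a given bound, one has the pointwise least entropy. This can fail for degenerate costs (Proposition~\ref{pro:least}).

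For the zero-one loss we identify the optimal loss for every $m$ and every $\psi$ (Proposition~\ref{pro:zo}). Under the hypothesis of (\ref{eq:TZ}), this gives the best possible convex calibration function, and in particular $B^{\zo}\le\min\{mB_L,\ B_L+\sqrt{B_L}\}$ (Corollary~\ref{cor:TZ}). Among convex losses with $H_L\le H^{\zo}$, or with values in $[0,1]$, the best linear constant is $\log m+O(1)$, and we compute it exactly in both cases (Corollary~\ref{cor:har}). We also determine which $\psi$ can be attained by convex losses bounded uniformly in $m$ (Corollary~\ref{cor:free}).

For an arbitrary cost matrix with entropy $H^C$, a loss has a linear regret bound if and only if $KH_L-H^C$ is concave for some $K>0$, and (\ref{eq:TZ}) extends to every loss with $H_L=H^C$ (Proposition~\ref{pro:linear}). The logarithmic constant does not extend: the worst case over costs is exactly $m$ (Proposition~\ref{pro:worst}).

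\vspace{.1in}\textbf{Related work.}
Sharp regret bounds for two classes are due to \citet{bartlett2006}. Multi-class calibration is studied by \citet{zhang2004} and \citet{tewari2007}, and calibration functions of particular losses are computed by \citet{pires2016} and \citet{mao2023}. \citet{osokin2017} stress that such functions should be compared only after the scale of the loss is accounted for. Lower bounds over all convex losses are known for the dimension of the action space \citep{ramaswamy2016}. We are not aware of earlier work that optimizes the multi-class regret bound over all convex losses of a given size.

For specific losses, the constant $m$ appears in \citet{duchi2018} and \citet{nowak2020}; the latter also treat a class of symmetric costs. Calibrated polyhedral losses always admit some linear bound \citep{frongillo2021}, and polyhedral losses with entropy $H^C$ are calibrated \citep{finocchiaro2024}. We borrow from \citet{frongillo2021} the device of checking a bound at finitely many $\eta$. \citet{cao2025} obtain smooth losses with linear bounds by adding $H^C$ to a strongly concave entropy. Their constant is the number of predictions, hence $m$ for the zero-one loss, with a reduction for costs of low rank. The sufficiency half of Proposition~\ref{pro:linear} is essentially their result, carried over to arbitrary losses. \citet{mohri2026} study linear bounds for smooth losses formed as sums of pairwise terms.

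There are two related ideas outside classification. The constant $m$ corresponds to the extremal value, at the vertices of a simplex, of the nonconvexity index of \citet{schneider1975}. Harmonic numbers are known to govern the online rounding of points of a simplex to its vertices \citep{coppersmith2011}. A linear regret bound supplies such a rounding rule, as the proof of Proposition~\ref{pro:worst}(iii) shows.

\vspace{.1in}\textbf{Notation.}
Throughout, $m\ge2$ and $[m]=\{1,\ldots,m\}$. We write $\Delta_m$ for the probability simplex, $e_j$ for its vertices, and $1_m$ for the vector of ones. For nonempty $S\subset[m]$, $u_S\in\Delta_m$ is the uniform distribution on $S$. The sorted components of $x\in\bbR^m$ are $x_{(1)}\ge\cdots\ge x_{(m)}$. The harmonic numbers are $h_s=\sum_{i=1}^s1/i$, with $h_0=0$.

\section{Background}

\subsection{Losses and entropies}

A loss is a function $L:[m]\times\mathcal A\to[0,\infty)$, where the action space $\mathcal A$ is any nonempty set. Nonnegativity is assumed throughout, since adding a constant changes the entropy but not the regret. With $L(\gamma)=(L(1,\gamma),\ldots,L(m,\gamma))^\T$, the generalized entropy and the regret are
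\begin{align*}
H_L(\eta)=\inf_{\gamma\in\mathcal A}\eta^\T L(\gamma),\qquad B_L(\eta,\gamma)=\eta^\T L(\gamma)-H_L(\eta),\qquad\eta\in\Delta_m.
\end{align*}
Let $\U_L$ be the closure of $\{L(\gamma)+b:\gamma\in\mathcal A,\ b\in\bbR^m_+\}$. We call $L$ \emph{convex} if $\U_L$ is convex. This holds whenever each $L(j,\cdot)$ is a convex function on a convex action space, possibly after a reparametrization. It thus includes hinge-like losses and the convex composite losses built from proper scoring rules. For a convex loss, the separation theorem gives
\begin{align}
\U_L=\{z\in\bbR^m:\eta^\T z\ge H_L(\eta)\text{ for all }\eta\in\Delta_m\}. \label{eq:U}
\end{align}

Every $H_L$ is finite, nonnegative, concave and upper semicontinuous. Conversely, any $H$ on $\Delta_m$ with these properties is the entropy of the convex loss
\begin{align}
L_H(j,\gamma)=\max_{\eta\in\Delta_m}\{\eta^\T\gamma+H(\eta)\}-\gamma_j,\qquad\gamma\in\bbR^m, \label{eq:LH}
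\end{align}
by \citet[Proposition 3]{duchi2018}. Note that $L_H(j,\gamma)\ge H(e_j)\ge0$.

\subsection{Classification losses and regret bounds}

A cost matrix $C=(c_{jk})=(C_1,\ldots,C_n)\in\bbR_+^{m\times n}$ lists the cost of prediction $k$ when the label is $j$. We allow $n\ne m$. Its entropy and regret are
\begin{align*}
H^C(\eta)=\min_{k\in[n]}\eta^\T C_k,\qquad B^C(\eta,k)=\eta^\T C_k-H^C(\eta),
\end{align*}
and $k$ is a \emph{Bayes prediction} at $\eta$ if $B^C(\eta,k)=0$. The zero-one loss has $C_k=1_m-e_k$ and $B^{\zo}(\eta,k)=\eta_{(1)}-\eta_k$.

A \emph{calibration function} is a convex $\psi:[0,\infty)\to[0,\infty)$ which vanishes at $0$ and only there. A loss \emph{satisfies the $\psi$-bound} for $C$ if, for some prediction mapping $\sigma:\mathcal A\to[n]$,
\begin{align}
\psi\big(B^C(\eta,\sigma(\gamma))\big)\le B_L(\eta,\gamma),\qquad\eta\in\Delta_m,\ \gamma\in\mathcal A. \label{eq:bound}
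\end{align}
By Jensen's inequality, the same bound then holds for regrets averaged over covariates. The case $\psi(t)=t/K$ is the \emph{linear bound with constant $K$}. As in (\ref{eq:TZ}), predictions are deterministic; random predictions behave differently and can avoid the factor $m$ \citep{cao2025}.

The loss vectors at which prediction $k$ is acceptable form the set
\begin{align*}
\Z_k=\big\{z\in\bbR^m:\eta^\T z-H_L(\eta)\ge\psi(B^C(\eta,k))\text{ for all }\eta\in\Delta_m\big\}.
\end{align*}
These sets are closed and stable under adding nonnegative vectors. Hence the $\psi$-bound holds if and only if every $L(\gamma)$ lies in some $\Z_k$, or equivalently
\begin{align}
\U_L\subset\Z_1\cup\cdots\cup\Z_n. \label{eq:cover}
\end{align}

\section{Characterization of regret bounds}\label{sec:char}

We first express (\ref{eq:bound}) in terms of the entropy alone. A \emph{split} of $\eta\in\Delta_m$ is a representation $\eta=\sum_{k\in T}\lambda_k\eta^k$ as a convex combination of points $\eta^k\in\Delta_m$ with positive weights, where $T$ is a set of at most $m$ Bayes predictions at $\eta$. Consider the inequality
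\begin{align}
H(\eta)-\sum_{k\in T}\lambda_kH(\eta^k)\ \ge\ \sum_{k\in T}\lambda_k\,\psi\big(B^C(\eta^k,k)\big). \label{eq:J}
\end{align}
Concavity of $H$ says only that the left side is nonnegative.

Following the usage for bimatrix games, we call $C$ \emph{nondegenerate} if, for every $\eta$, the columns of the Bayes predictions at $\eta$ are affinely independent when restricted to the support of $\eta$. The zero-one loss is nondegenerate, because its Bayes predictions lie in the support. So is almost every matrix. Indeed, let $S$ be the support, $T$ the set of Bayes predictions, and $l\in T$. The rows of $(c_{jk}-c_{jl})_{j\in S,k\in T\setminus\{l\}}$ are linearly dependent, so its columns are independent whenever it has full rank.

\begin{pro}\label{pro:char}
Let $C$ be a cost matrix and $\psi$ a calibration function.
\begin{itemize}
\item[(i)] If $H_L$ satisfies (\ref{eq:J}) for all splits, then $L$ satisfies the $\psi$-bound.
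\item[(ii)] If $L$ is convex and $C$ is nondegenerate, the converse holds.
\end{itemize}
\end{pro}

\begin{prf}[Proof of (i)]
Suppose that $z=L(\gamma)$ lies in no $\Z_k$. For each $k\in[n]$, choose $\eta^k$ with
\begin{align*}
\eta^{k\T}z<H_L(\eta^k)+\psi(B^C(\eta^k,k)).
\end{align*}
Associate with $\lambda\in\Delta_n$ the set of distributions on the Bayes predictions at $\sum_k\lambda_k\eta^k$. This correspondence has nonempty convex values and a closed graph, so it has a fixed point $\lambda$ by Kakutani's theorem. By Carath\'eodory's theorem, the support of $\lambda$ can be reduced to at most $m$ elements without changing $\eta=\sum_k\lambda_k\eta^k$. This gives a split. Averaging the strict inequalities and using $H_L(\eta)\le\eta^\T z$ contradicts (\ref{eq:J}).
\end{prf}

Part (ii) is proved in the Supplement. A topological argument produces a single optimal loss vector at which all Bayes predictions are acceptable, with no symmetry assumption on $L$. For the two-class zero-one loss and symmetric $H$, the symmetric splits of $(\frac12,\frac12)$ give $H(\frac12,\frac12)-H(\frac{1+t}2,\frac{1-t}2)\ge\psi(t)$, which is the condition of \citet{bartlett2006}.

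\begin{rem}
For a convex loss and an arbitrary $C$, there is a less explicit criterion. The $\psi$-bound holds if and only if, for any $\eta^1,\ldots,\eta^n$, some $\lambda\in\Delta_n$ satisfies (\ref{eq:J}) with $H=H_L$, $T=[n]$ and $\eta=\sum_k\lambda_k\eta^k$. Sufficiency is the averaging step above. For necessity, (\ref{eq:cover}) gives $\max_k\{\eta^{k\T}z-H_L(\eta^k)-\psi(B^C(\eta^k,k))\}\ge0$ for all $z\in\U_L$, and the minimax theorem on $\U_L\times\Delta_n$ supplies $\lambda$.
\end{rem}

In Proposition~\ref{pro:char} the splits do not depend on $H$, so the condition is preserved under pointwise infima. This leads to a notion of optimality that requires no choice of scale.

\begin{pro}\label{pro:least}
If $C$ is nondegenerate, then for every calibration function $\psi$ there is a convex loss $L^*$ satisfying the $\psi$-bound such that $H_{L^*}\le H_L$ on $\Delta_m$ for every convex loss $L$ satisfying the $\psi$-bound. Nondegeneracy cannot be dropped: no such $L^*$ exists for the Hamming loss on two binary labels with $\psi(t)=\max\{t,6(t-1)\}$.
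\end{pro}

\section{Zero-one classification}\label{sec:zo}

\subsection{Construction of optimal losses}

Given a calibration function $\psi$, let
\begin{align*}
b_1=0,\qquad b_s=\psi(1)+\psi(1/2)+\cdots+\psi\big(1/(s-1)\big),\quad s=2,\ldots,m.
\end{align*}
Let $H^\psi$ be the smallest concave function with $H^\psi(u_S)\ge b_{|S|}$ for all nonempty $S$, that is,
\begin{align}
H^\psi(\eta)=\max\Big\{\sum_S\theta_Sb_{|S|}:\ \theta_S\ge0,\ \sum_S\theta_Su_S=\eta\Big\}. \label{eq:Hpsi}
\end{align}
Only subsets of $S$ can occur in a representation of $u_S$, so $H^\psi(u_S)=b_{|S|}$. The maximum of $H^\psi$ is $b_m$. For $H=H^\psi$, the maximum in (\ref{eq:LH}) is attained at some $u_S$. Hence $H^\psi$ is the entropy of the hinge-like convex loss
\begin{align}
L^\psi(j,\gamma)=\max_{s\in[m]}\Big\{b_s+\frac{\gamma_{(1)}+\cdots+\gamma_{(s)}}s\Big\}-\gamma_j,\qquad\gamma\in\bbR^m. \label{eq:Lpsi}
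\end{align}
Our main result is that this is the optimal loss of Proposition~\ref{pro:least}.

\begin{pro}\label{pro:zo}
For the zero-one loss and any calibration function $\psi$, the following hold.
\begin{itemize}
\item[(i)] Every loss with $H_L=H^\psi$ satisfies the $\psi$-bound with $\sigma_L(\gamma)\in\argmin_jL(j,\gamma)$. In particular, $L^\psi$ does so with the prediction $\argmax_j\gamma_j$.
\item[(ii)] Every convex loss which satisfies the $\psi$-bound, with any prediction mapping, has $H_L(\eta)\ge H^\psi(\eta)$ for all $\eta\in\Delta_m$.
\item[(iii)] There is a convex loss with entropy $H^\psi$ and values in $[0,b_m+\psi(1)]$.
\end{itemize}
\end{pro}

\begin{prf}[Proof of (i) and (ii)]
(i) Let $z=L(\gamma)$, and let $z_k$ be a smallest component. If $k\in S$, then $u_S^\T z\ge b_{|S|}$ and $B^{\zo}(u_S,k)=0$. If $k\notin S$ and $|S|=s$, then $B^{\zo}(u_S,k)=1/s$ and
\begin{align*}
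u_S^\T z\ge u_{S\cup\{k\}}^\T z\ge b_{s+1}=b_s+\psi(1/s).
\end{align*}
In both cases $u_S^\T z-b_{|S|}\ge\psi(B^{\zo}(u_S,k))$. Take optimal weights $\theta_S$ in (\ref{eq:Hpsi}); they sum to one. Since $\psi(B^{\zo}(\cdot,k))$ is convex,
\begin{align*}
B_L(\eta,\gamma)=\sum_S\theta_S(u_S^\T z-b_{|S|})\ge\sum_S\theta_S\,\psi(B^{\zo}(u_S,k))\ge\psi(B^{\zo}(\eta,k)).
\end{align*}

(ii) For $|S|=s\ge2$, the representation $u_S=s^{-1}\sum_{k\in S}u_{S\setminus\{k\}}$ is a split. Proposition~\ref{pro:char}(ii) gives
\begin{align}
H_L(u_S)\ge\frac1s\sum_{k\in S}H_L(u_{S\setminus\{k\}})+\psi\Big(\frac1{s-1}\Big). \label{eq:rec}
\end{align}
Since $H_L(e_j)\ge0$, induction yields $H_L(u_S)\ge b_{|S|}$. Concavity then gives $H_L\ge H^\psi$.
\end{prf}

The entropy often has a simple form. Put $a_1=0$ and $a_s=sb_s-(s-1)b_{s-1}$. If $a_1\le\cdots\le a_m$, then
\begin{align}
H^\psi(\eta)=\sum_{s=1}^ma_s\eta_{(s)}. \label{eq:ordered}
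\end{align}
To see this, note that the right side is a minimum of linear functions and equals $b_{|S|}$ at $u_S$, so it is at least $H^\psi$. The reverse inequality follows from (\ref{eq:Hpsi}) by placing weight $s(\eta_{(s)}-\eta_{(s+1)})$ on the $s$ most probable classes, where $\eta_{(m+1)}=0$.

\subsection{Losses with the zero-one entropy}

Let $\psi_m$ be the piecewise linear interpolant of the convex function $t^2/(1+t)$ at the points $0,\frac1{m-1},\ldots,\frac12,1$, continued linearly beyond $1$. Then $\psi_m(1/s)=1/\{s(s+1)\}$ for $s\le m-1$, so that $b_s=1-1/s$ and, by (\ref{eq:ordered}), $H^{\psi_m}=H^{\zo}$. In this case (\ref{eq:Lpsi}) is the loss of \citet{fathony2016} and \citet{duchi2018}.

\begin{cor}\label{cor:TZ}
Every loss with $H_L=H^{\zo}$ satisfies, with $t=B^{\zo}(\eta,\sigma_L(\gamma))$,
\begin{align*}
B_L(\eta,\gamma)\ge\psi_m(t)\ge\max\Big\{\frac tm,\ \frac{t^2}{1+t}\Big\}.
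\end{align*}
If in addition $L$ is convex and satisfies a $\psi$-bound, then $\psi\le\psi_m$ on $[0,1]$.
\end{cor}

\begin{prf}
The first inequality is Proposition~\ref{pro:zo}(i). The second holds because $\psi_m$ is convex with initial slope $1/m$ and interpolates a convex function. For the last claim, (\ref{eq:rec}) gives $\psi(1/s)\le1/\{s(s+1)\}$ for $s\le m-1$, and convexity of $\psi$ does the rest.
\end{prf}

Thus (\ref{eq:TZ}) is the first linear piece of the sharp bound, and is strictly improved for all $t>1/(m-1)$. Solving the quadratic inequality gives $B^{\zo}\le B_L+\sqrt{B_L}$, with no dependence on $m$.

\subsection{Linear bounds}

By Corollary~\ref{cor:TZ}, no convex loss with $H_L=H^{\zo}$ has a linear constant below $m$. A smaller entropy of a different shape does much better. Taking $\psi(t)=t$ in (\ref{eq:Lpsi}) and (\ref{eq:ordered}) gives the \emph{harmonic hinge loss} and its entropy,
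\begin{align*}
L^{\har}(j,\gamma)=\max_{s\in[m]}\Big\{h_{s-1}+\frac{\gamma_{(1)}+\cdots+\gamma_{(s)}}s\Big\}-\gamma_j,\qquad H^{\har}(\eta)=\sum_{s=2}^m(1+h_{s-1})\eta_{(s)}.
\end{align*}
This loss satisfies $B^{\zo}\le B_{L^{\har}}$. It is computed by one sort and is $2$-Lipschitz in the maximum norm. To reach the same regret bound by rescaling, the loss of \citet{duchi2018} needs the offsets $m(1-1/s)$ in place of $h_{s-1}$.

\begin{cor}\label{cor:har}
Consider linear bounds for the zero-one loss.
\begin{itemize}
\item[(i)] The smallest constant among convex losses with $H_L\le H^{\zo}$ is $mh_{m-1}/(m-1)$. It is attained by a multiple of $L^{\har}$.
\item[(ii)] The smallest constant among convex losses with values in $[0,1]$ is $1+h_{m-1}$.
\item[(iii)] Let $H(\eta)=H^{\har}(\eta)-\sum_j\eta_j\log\eta_j$, so that $H\le h_{m-1}+\log m$. The loss $L_H$ satisfies the linear bound with constant $1$ and prediction $\argmax_j\gamma_j$, and its gradient is $1$-Lipschitz from $\|\cdot\|_\infty$ to $\|\cdot\|_1$.
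\end{itemize}
\end{cor}

The constants in (i) and (ii) equal $m$ for $m=2$ and are smaller for every $m\ge3$. For $m=1000$ they are about $7.5$ and $8.5$. Part (iii) uses the smoothing of \citet{cao2025} with $H^{\har}$ in place of $H^{\zo}$. This lowers their constant from $m$ to $1$, keeps the smoothness, and roughly doubles the maximum entropy. By Proposition~\ref{pro:zo}(ii), that maximum is within a factor of $2$ of the least possible.

\subsection{Bounds independent of the number of classes}

Parts (ii) and (iii) of Proposition~\ref{pro:zo}, together with part (i), give the following at once.

\begin{cor}\label{cor:free}
Fix a calibration function $\psi$. If $\sum_{s\ge1}\psi(1/s)<\infty$, then there are convex losses, one for each $m$, which satisfy the $\psi$-bound and are bounded uniformly in $m$. If the series diverges, then $\max_\eta H_L(\eta)\to\infty$ as $m\to\infty$ for any convex losses satisfying the $\psi$-bound.
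\end{cor}

For example, $\psi(t)=t/\log^a(e/t)$ on $(0,1]$, with $a\ge0$, can be attained in this way exactly when $a>1$. Uniformly bounded convex losses can therefore come within a logarithmic factor of a linear bound, but cannot attain one.

\section{Cost-weighted classification}\label{sec:cw}

\subsection{General linear bounds}

The next result needs neither convexity of $L$ nor nondegeneracy of $C$.

\begin{pro}\label{pro:linear}
Let $K>0$. If $L$ satisfies the linear bound for $C$ with constant $K$, then $KH_L-H^C$ is concave. Conversely, if $KH_L-H^C$ is concave, then $L$ satisfies the linear bound with constant $K\min(m,n)$. In particular, every loss with $H_L=H^C$ satisfies $B^C\le mB_L$ for a suitable prediction mapping.
\end{pro}

\begin{prf}
The linear bound and the inequality $\eta^\T C_{\sigma(\gamma)}\ge H^C(\eta)$ give
\begin{align*}
KH_L(\eta)-H^C(\eta)\le\eta^\T\{KL(\gamma)-C_{\sigma(\gamma)}\}\le K\eta^\T L(\gamma)-H^C(\eta).
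\end{align*}
Taking the infimum over $\gamma$ shows that $KH_L-H^C$ is an infimum of linear functions.

Conversely, suppose that $KH_L-H^C$ is concave, and take a split of $\eta$. Each $k\in T$ is a Bayes prediction at $\eta$, so
\begin{align*}
K\Big\{H_L(\eta)-\sum_l\lambda_lH_L(\eta^l)\Big\}&\ge H^C(\eta)-\sum_l\lambda_lH^C(\eta^l)\\
&=\sum_l\lambda_lB^C(\eta^l,k)\ge\lambda_kB^C(\eta^k,k).
\end{align*}
Sum over $k\in T$, note that $|T|\le\min(m,n)$, and apply Proposition~\ref{pro:char}(i).
\end{prf}

The last statement is the extension of (\ref{eq:TZ}) that \citet{tan2020} asked for. The first shows that the additive structure used by \citet{cao2025} is forced: every loss with a linear bound has an entropy of the form $H^C/K$ plus a concave function.

\subsection{Worst-case costs}

In view of Corollary~\ref{cor:har}, one might hope that a well-chosen convex loss gives a constant of order $\log m$ for every cost matrix. This is false under both normalizations.

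\begin{pro}\label{pro:worst}
In each statement, $L$ is a convex loss satisfying the linear bound for $C$ with constant $K$.
\begin{itemize}
\item[(i)] There is an $m\times m$ cost matrix with zero diagonal such that $H_L\le H^C$ implies $K\ge m$.
\item[(ii)] There is an $m\times2^{m-1}$ cost matrix with entries in $[0,1]$ such that $L\le1$ implies $K\ge m$.
\item[(iii)] If $m\ge4$ is a power of $2$, there is an $m\times m$ cost matrix with zero diagonal and entries in $\{0,1\}$ such that $H_L\le1$ implies $K\ge\sqrt{m/32}$.
\end{itemize}
\end{pro}

The bounds in (i) and (ii) are attained. The linear loss $L(j,\lambda)=(C\lambda)_j$ on $\Delta_n$, considered by \citet{tan2020}, has entropy $H^C$ and takes values in $[0,1]$ when $C$ does. By Proposition~\ref{pro:linear}, it has constant at most $m$.

\section{Conclusion}

For zero-one classification, Proposition~\ref{pro:zo} gives the exact trade-off between the entropy of a convex loss and its regret bound. For general costs, two questions remain. We have shown that an optimal entropy exists for every nondegenerate matrix, but have computed it only for the zero-one loss. In addition, for square cost matrices and losses with values in $[0,1]$, we know only that the worst-case constant has order between $\sqrt m$ and $m$. All our bounds compare regrets relative to the Bayes risk. The behavior of the new losses over restricted classes of action functions, and in experiments, has not been studied here.

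\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelem}{S\arabic{lem}}

\begin{center}
{\Large Supplementary Material}
\end{center}

\section{Technical details}

\subsection{Preparation}

We use the lemma of \citet{kkm1929} in the following form. Let $\Delta_T$ be the simplex of distributions on a finite set $T$, and let $E_k$, $k\in T$, be closed subsets of it. If every $p\in\Delta_T$ lies in some $E_k$ with $p_k>0$, then the sets $E_k$ have a common point.

\begin{lem}\label{lem:common}
Let $L$ be a convex loss satisfying the $\psi$-bound for $C$. Let $\eta\in\Delta_m$ have positive components, let $T$ be the set of all Bayes predictions at $\eta$, and suppose that $C_k$, $k\in T$, are affinely independent. Then there is $z\in\U_L$ such that $\eta^\T z=H_L(\eta)$ and $z\in\Z_k$ for every $k\in T$. If $L\le1$, then $z\in[0,1]^m$.
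\end{lem}

\begin{prf}
First, we restrict to a compact set. Fix $\rho>\max_qH_L(q)$ and let $\U_0=\{z\in\U_L:\eta^\T z\le2\rho\}$. This set is convex, and it is compact because $\U_L\subset\bbR^m_+$ and $\eta$ is positive. If $q\in\Delta_m$ and $q\ge\eta/2$, then $\U_0$ contains every $z\in\U_L$ with $q^\T z\le\rho$. Hence $\min_{z\in\U_0}q^\T z=H_L(q)$ for such $q$.

Second, we perturb $\eta$. By affine independence, for each $l\in T$ there is $d^l\in\bbR^m$ such that $d^{l\T}C_k+1\{k=l\}$ is constant in $k\in T$. Since $\eta^\T C_k$ is also constant on $T$, we may subtract a multiple of $\eta$ to obtain $1_m^\T d^l=0$. For $\delta>0$ and $p\in\Delta_T$, put
\begin{align*}
q(p)=\eta+\delta\sum_{l\in T}p_ld^l.
\end{align*}
Take $\delta$ so small that, for all $p$, we have $q(p)\ge\eta/2$ and $B^C(q(p),k)\ge\delta/n$ for every $k\notin T$. For $k\in T$, the quantity $q(p)^\T C_k+\delta p_k$ does not depend on $k$. Thus $B^C(q(p),k)\ge\delta\max_lp_l\ge\delta/n$ when $p_k=0$. In summary,
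\begin{align}
B^C(q(p),k)<\delta/n\quad\Longrightarrow\quad k\in T\text{ and }p_k>0. \label{eq:support}
\end{align}

Third, we select nearly optimal loss vectors continuously. Choose $\varepsilon>0$ such that $\varepsilon\max_{z\in\U_0}\|z\|_2^2<\psi(\delta/n)$. Let $z(p)$ minimize $q(p)^\T z+\varepsilon\|z\|_2^2$ over $\U_0$. This is the Euclidean projection of $-q(p)/(2\varepsilon)$ onto $\U_0$, so it is continuous in $p$. Moreover,
\begin{align}
q(p)^\T z(p)-H_L(q(p))<\psi(\delta/n). \label{eq:near}
\end{align}
By (\ref{eq:cover}), $z(p)$ lies in some $\Z_k$. By (\ref{eq:near}) and (\ref{eq:support}), any such $k$ belongs to $T$ and has $p_k>0$. The closed sets $E_k=\{p:z(p)\in\Z_k\}$, $k\in T$, therefore have a common point $p_\delta$.

Finally, let $\delta\to0$. Then $q(p_\delta)\to\eta$, and along a subsequence $z(p_\delta)$ converges to some $z\in\U_0\cap\bigcap_{k\in T}\Z_k$. By (\ref{eq:near}) and upper semicontinuity, $\eta^\T z\le H_L(\eta)$, so equality holds. If $L\le1$, then $\U_L$ is the sum of $\bbR^m_+$ and the closure of $\{L(\gamma):\gamma\in\mathcal A\}\subset[0,1]^m$. A minimizer of $\eta^\T z$ must lie in that closure because $\eta$ is positive.
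\end{prf}

\subsection{Proofs of results in Section~\ref{sec:char}}

\begin{prf}[Proof of Proposition~\ref{pro:char}(ii)]
Take a split of $\eta$, and let $S$ be the support of $\eta$. Every $\eta^k$ is supported in $S$, and (\ref{eq:J}) is trivial if $|S|=1$. Otherwise, restrict $L$ and $C$ to the labels in $S$. The restricted loss is convex, since its set $\U$ is the closure of a projection of $\U_L$. It satisfies the $\psi$-bound, and entropies and regrets are unchanged for distributions supported in $S$. By nondegeneracy, Lemma~\ref{lem:common} applies to it. With the resulting $z$,
\begin{align*}
H_L(\eta)=\sum_{k\in T}\lambda_k\eta^{k\T}z\ge\sum_{k\in T}\lambda_k\big\{H_L(\eta^k)+\psi(B^C(\eta^k,k))\big\},
\end{align*}
which is (\ref{eq:J}).
\end{prf}

\begin{prf}[Proof of Proposition~\ref{pro:least}]
Let $\mathcal H$ be the set of entropies of convex losses satisfying the $\psi$-bound. There is $K>0$ with $\psi(t)\le Kt$ on the range of $B^C$, so $mKH^C\in\mathcal H$ by (\ref{eq:LH}) and Proposition~\ref{pro:linear}. The infimum $H^*$ of $\mathcal H$ is finite, nonnegative, concave and upper semicontinuous. For any split and any $H\in\mathcal H$, Proposition~\ref{pro:char}(ii) gives
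\begin{align*}
H(\eta)\ge\sum_k\lambda_k\big\{H^*(\eta^k)+\psi(B^C(\eta^k,k))\big\}.
\end{align*}
Hence $H^*$ satisfies (\ref{eq:J}), and $L^*=L_{H^*}$ satisfies the $\psi$-bound by Proposition~\ref{pro:char}(i).

For the counterexample, order the labels as $00,11,01,10$, so that
\begin{align*}
C=\begin{pmatrix}0&2&1&1\\2&0&1&1\\1&1&0&2\\1&1&2&0\end{pmatrix}.
\end{align*}
Put $x=(\eta_1-\eta_2,\ \eta_3-\eta_4)^\T$. The predictions correspond to the four vectors $v=(\pm1,0)^\T$, $(0,\pm1)^\T$, with risk $1-v^\T x$ and regret $B^C=\|x\|_\infty-v^\T x$. Consider the convex loss
\begin{align*}
L(\gamma)&=(7-\gamma_1,\ 7+\gamma_1,\ 4-\gamma_2,\ 4+\gamma_2)^\T,\\
\mathcal A&=\{\gamma\in\bbR^2:|\gamma_1|\le7,\ |\gamma_2|\le4,\ |\gamma_1|+|\gamma_2|\le9\},
\end{align*}
for which $B_L(\eta,\gamma)=\max_{\gamma'\in\mathcal A}(\gamma'-\gamma)^\T x$. Predict $v=(0,\mathrm{sign}\,\gamma_2)^\T$ if $|\gamma_2|\ge3$, and $v=(\mathrm{sign}\,\gamma_1,0)^\T$ otherwise, with $\mathrm{sign}\,0=1$.

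In both cases $w=\gamma-v$ has $|w_1|\le6$, $|w_2|\le3$ and $|w_1|+|w_2|\le8$. Thus $\gamma-v+v'\in\mathcal A$ for each prediction $v'$, which gives $B_L\ge B^C$. In both cases $w=\gamma-6v$ has $|w_1|\le6$ and $|w_2|\le3$. Thus $\gamma-6v\in\mathcal A$, which gives $B_L\ge-6v^\T x\ge6(B^C-1)$. So $L$ satisfies the $\psi$-bound, and $H_L(\eta)\le7(\eta_1+\eta_2)+4(\eta_3+\eta_4)$.

By symmetry, another convex loss satisfies the $\psi$-bound with $7$ and $4$ interchanged in this inequality. A least entropy would therefore be at most $11/2$ everywhere. By (\ref{eq:U}) and (\ref{eq:cover}), the vector $(11/2)1_4$ would lie in some $\Z_k$. Testing at $\eta=e_j$ with $c_{jk}=2$ gives $11/2\ge\psi(2)=6$, a contradiction.
\end{prf}

\subsection{Proofs of results in Section~\ref{sec:zo}}

\begin{prf}[Proof of Proposition~\ref{pro:zo}(iii)]
By (\ref{eq:U}) and (\ref{eq:Hpsi}), $\U_{L^\psi}$ consists of all $z$ with $\sum_{j\in S}z_j\ge|S|\,b_{|S|}$ for every nonempty $S$. Let $\rho=b_m+\psi(1)$. By convexity of $\psi$, we have $a_{s+1}=b_{s+1}+s\psi(1/s)\le\rho$ for $1\le s<m$. Also $a_1=0$ and $sb_s=a_1+\cdots+a_s$.

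Let $z\in\U_{L^\psi}$ and $z'_j=\min(z_j,\rho)$. If $|S|=s$ and exactly $r$ indices in $S$ have $z_j\le\rho$, then
\begin{align*}
\sum_{j\in S}z'_j\ge a_1+\cdots+a_r+(s-r)\rho\ge sb_s.
\end{align*}
Hence $z'\in\U_{L^\psi}$ and $z'\le z$. The loss $L(j,z)=z_j$ on the polytope $\U_{L^\psi}\cap[0,\rho]^m$ therefore has entropy $H^\psi$.
\end{prf}

\begin{prf}[Proof of Corollary~\ref{cor:har}]
Write $u=u_{[m]}$. If a convex loss $L$ has constant $K$, then Proposition~\ref{pro:zo}(ii) gives
\begin{align}
KH_L(u)\ge h_{m-1}. \label{eq:center}
\end{align}

(i) Let $\kappa_s=sh_{s-1}/(s-1)$ for $s\ge2$. If $H_L(u)\le1-1/m$, then (\ref{eq:center}) gives $K\ge\kappa_m$. For the converse, $h_{s-1}\le s-1$ implies
\begin{align*}
\kappa_{s+1}-\kappa_s=\frac{s+1}{s^2}-\frac{h_{s-1}}{s(s-1)}>0.
\end{align*}
Hence $H^{\har}\le\kappa_mH^{\zo}$ at every $u_S$, and so everywhere by (\ref{eq:Hpsi}) and concavity of $H^{\zo}$. The loss $L^{\har}/\kappa_m$ has the required properties.

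(ii) The constant $1+h_{m-1}$ is attained by rescaling the loss in Proposition~\ref{pro:zo}(iii) with $\psi(t)=t$. Conversely, suppose that $L\le1$. Since $mu=(m-1)u_{[m]\setminus\{k\}}+e_k$, we have $(m-1)H_L(u_{[m]\setminus\{k\}})\ge mH_L(u)-1$. Substituting into (\ref{eq:rec}) with $\psi(t)=t/K$ gives
\begin{align*}
(m-1)H_L(u)\ge mH_L(u)-1+1/K.
\end{align*}
That is, $KH_L(u)\le K-1$. With (\ref{eq:center}), this shows $K\ge1+h_{m-1}$.

(iii) By Propositions~\ref{pro:zo}(i) and \ref{pro:char}(ii), $H^{\har}$ satisfies (\ref{eq:J}) with $\psi(t)=t$. Adding a concave function preserves (\ref{eq:J}). By Proposition~\ref{pro:char}(i), each $z=L_H(\gamma)$ lies in some $\Z_l$. We claim that $z\in\Z_k$ whenever $z_k\le z_l$, which covers $k\in\argmax_j\gamma_j$. If $\eta_k\ge\eta_l$, then $B^{\zo}(\eta,k)\le B^{\zo}(\eta,l)\le\eta^\T z-H(\eta)$. Otherwise, let $\eta'$ be $\eta$ with components $k$ and $l$ exchanged. Since $H$ is symmetric,
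\begin{align*}
\eta^\T z-H(\eta)\ge\eta'^\T z-H(\eta')\ge B^{\zo}(\eta',l)=B^{\zo}(\eta,k).
\end{align*}
This proves the claim. Finally, $-H$ is $1$-strongly convex for $\|\cdot\|_1$ by Pinsker's inequality, so its conjugate has a $1$-Lipschitz gradient for the dual norm.
\end{prf}

\subsection{Proofs of results in Section~\ref{sec:cw}}

Here the sets $\Z_k$ are defined with $\psi(t)=t/K$.

\begin{prf}[Proof of Proposition~\ref{pro:worst}(i)]
Let $c_{jk}=1$ if $k\equiv j+1\pmod m$, and $c_{jk}=0$ otherwise. Then $H_L(\eta)\le H^C(\eta)=\min_j\eta_j\le1/m$. By (\ref{eq:U}) and (\ref{eq:cover}), the vector $1_m/m$ lies in some $\Z_k$. Testing at $\eta=e_j$ with $c_{jk}=1$ gives $1/m\ge1/K$.
\end{prf}

\begin{prf}[Proof of Proposition~\ref{pro:worst}(ii)]
Let $d=m-1$, and fix $p_1>\cdots>p_d>0$ with sum $1$. The predictions are the subsets $A\subset[d]$, with costs
\begin{align*}
c_{jA}=1\{j\notin A\}\quad(j\in[d]),\qquad c_{mA}=p_1+\cdots+p_{|A|}.
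\end{align*}
Extend $H_L$, $H^C$ and $B^C$ to $\bbR^m_+$ by homogeneity. The inequality defining $\Z_A$ then holds on all of $\bbR^m_+$.

Among the vectors whose last component is $1$ and whose first $d$ components are a permutation of $(p_1,\ldots,p_d)$, choose $x$ minimizing $H_L$. After relabeling, $x=(p_1,\ldots,p_d,1)^\T$. We have $x^\T C_A\ge1$, with equality exactly for the sets $A_i=\{1,\ldots,i\}$, $0\le i\le d$. Their columns are affinely independent. Lemma~\ref{lem:common}, applied at $x/2$, gives $z\in[0,1]^m$ with $x^\T z=H_L(x)$ and
\begin{align}
y^\T z-H_L(y)\ge B^C(y,A_i)/K,\qquad y\in\bbR^m_+,\ 0\le i\le d. \label{eq:test}
\end{align}
We use one vector $y$ for each $i$.
\begin{itemize}
\item For $i=0$, take $y=e_1$. Then $B^C(y,A_0)=1$, and (\ref{eq:test}) gives $z_1\ge1/K$.
\item For $1\le i<d$, let $y$ be $x$ with components $i$ and $i+1$ exchanged, and put $\delta=p_i-p_{i+1}$. Then $B^C(y,A_i)=\delta$ and $y^\T z=H_L(x)+\delta(z_{i+1}-z_i)$. Since $H_L(y)\ge H_L(x)$ by the choice of $x$, we obtain $z_{i+1}-z_i\ge1/K$.
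\item For $i=d$, take $y=x-p_de_d$. Comparison with $A_{d-1}$ shows $B^C(y,A_d)\ge p_d$. Moreover, $y^\T z=H_L(x)-p_dz_d$, and $H_L(y)\ge H_L(x)-p_d$ because $L\le1$. Hence $1-z_d\ge1/K$.
\end{itemize}
These $m$ inequalities add up to $1\ge m/K$.
\end{prf}

\begin{prf}[Proof of Proposition~\ref{pro:worst}(iii)]
We use the classical Hadamard argument from discrepancy theory. Let $N=m/2$, and let $W$ be an $N\times N$ Hadamard matrix, with the signs of its rows chosen so that its diagonal entries are $1$. Define
\begin{align*}
C=\frac12\left\{1_m1_m^\T-\begin{pmatrix}W&-W\\-W&W\end{pmatrix}\right\},
\end{align*}
and let
\begin{align*}
\mathcal G=\{g\in\bbR^m:\eta^\T g\ge KH_L(\eta)-H^C(\eta)\text{ for all }\eta\in\Delta_m\}.
\end{align*}
Then $K1_m\in\mathcal G$ because $H_L\le1$, and $\mathcal G\subset\bbR^m_+$ because $H^C(e_j)=0$.

Let $x$ be the average of the first $N$ columns of $C$, so that $\eta^\T x\ge H^C(\eta)$. If $g\in\mathcal G$, then $(g+x)/K\in\U_L$ by (\ref{eq:U}). By (\ref{eq:cover}), this point lies in some $\Z_k$, which means that $g+x-C_k\in\mathcal G$.

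Apply this step $N/2$ times, starting from $K1_m$, and let $\nu_k$ be the number of times column $k$ is used. The point reached is
\begin{align*}
K1_m-\frac12\begin{pmatrix}Ww\\-Ww\end{pmatrix},\qquad w_k=\frac12-\nu_k+\nu_{N+k},\quad k\in[N].
\end{align*}
This point is nonnegative, and $|w_k|\ge1/2$ for every $k$. Therefore
\begin{align*}
K\ge\frac12\|Ww\|_\infty\ge\frac{\|Ww\|_2}{2\sqrt N}=\frac12\|w\|_2\ge\frac{\sqrt N}4,
\end{align*}
and the last quantity equals $\sqrt{m/32}$.
\end{prf}

\end{document}
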